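\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\B}{\mathcal B}
\newcommand{\g}{\mathfrak g}
\newcommand{\ep}{\epsilon}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Symp}{\mathrm{Sp}}
\newcommand{\DO}{\mathrm{DO}}
\newcommand{\PDO}{\Psi\mathrm{DO}}
\newcommand{\WA}{\mathcal W_{\mathrm{AGD}}}
\newcommand{\WD}{\mathcal W_{\mathrm{DS}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

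\title{Lattice W-algebras for all classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Izosimov and Mar\'i Beffa proved that the lattice $W_m$-algebra built from scalar difference operators agrees with the one given by discrete Drinfeld-Sokolov reduction. We extend their theorem from type $A$ to types $B$, $C$, $D$, and to a family of non-principal reductions with matrix Lax operators. All the orthogonal and symplectic algebras come from a single reflection-type bracket on pseudo-difference operators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Background}

The classical $W$-algebra of a Lie algebra of type $A$, $B$, $C$, or $D$ has two descriptions, whose equivalence is a theorem of Drinfeld and Sokolov \cite{DS}. The first is a Hamiltonian reduction of the space of connections on the circle. The second is an Adler-Gelfand-Dickey bracket on a space of scalar operators. In type $C_n$ these are self-adjoint differential operators of order $2n$, and in type $B_n$ they are skew-adjoint of order $2n+1$. In type $D_{n+1}$ one adds to the latter a term $u\partial^{-1}u$. The subject of this paper is the lattice version of that theorem.

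In type $A$ the lattice version is due to Izosimov and Mar\'i Beffa \cite{IMB}. They reduced the multiplicative bracket on periodic difference operators by left and right multiplication, and identified the result with the discrete Drinfeld-Sokolov bracket of \cite{MW}. Subsequent work on the associated hierarchies \cite{MB23} and on the $q$-difference case \cite{CS} also concerns type $A$. For other groups the reduction side is available. Semenov-Tian-Shansky and Sevostyanov \cite{SS}, extending \cite{FRS}, constructed it for semisimple groups when the period is coprime to the Coxeter number. The $q$-difference reduction for $C_2$ is computed in \cite{FR}, and reductions for polygons in parabolic homogeneous spaces are studied in \cite{MB14}. Factorized scalar difference operators of other types occur in the theory of $q$-characters \cite{KOSY,Ts}. To our knowledge, however, neither a lattice Adler-Gelfand-Dickey construction nor a comparison theorem has been given for the series $B$, $C$, $D$. We provide both, for every period $N$.

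The continuous recipe cannot be copied directly. Let $\T$ be the left shift, and let $*$ denote transposition. A difference operator with $L^*=\pm L$ and non-vanishing extreme coefficients has a kernel of even dimension, so it cannot describe type $B$. The correct operators in types $B$ and $D$ turn out to be rational. Expanded in $\T^{-1}$, they become pseudo-difference operators, and that algebra is not closed under transposition. We therefore replace the multiplicative bracket by one in which only finite sums are transposed:
\begin{equation}\label{eq:refl}
\varpi_L(X)=ZL+LZ^*,\qquad Z=r_+(LX)-r_+(XL)^*.
\end{equation}
Here $r_+$ keeps the positive powers of $\T$ and half of the constant term. For finite matrices, and for operators of non-positive order, this is the reflection equation bracket studied by Chekhov and Mazzocco \cite{CM}, which is related to the twisted $q$-Yangians of \cite{MRS}. We use it in positive order, where it restricts to the following three families.

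\begin{definition}\label{def:intro}
Let $P=u^0+\dots+u^n\T^n$ range over $N$-periodic difference operators with nowhere vanishing $u^n$. The \emph{lattice $W$-algebra} $\WA$ of type $C_n$, $B_n$, or $D_{n+1}$ is the space of operators
\begin{align*}
C_n:\quad &L=P+P^*,\\
B_n:\quad &L=P-P^*+b\,(\T+1)^{-1}(\T-1)\,b,\\
D_{n+1}:\quad &L=P-P^*+\tfrac12\, b^\flat(\T-C)^{-1}(\T+C)\,b,
\end{align*}
with the bracket \eqref{eq:refl}, taken modulo the action $L\mapsto tLt$ of non-vanishing periodic sequences. In type $B$, $b$ is a periodic sequence of numbers. In type $D$, $b$ is a periodic sequence of vectors in the Minkowski plane, $b^\flat=(b,\cdot)$, and $C$ is a periodic sequence of reflections of that plane.
\end{definition}

In type $A_n$ we take operators $u^{-1}\T^{-1}+\dots+u^n\T^n$ with the multiplicative bracket, modulo left and right multiplication by periodic sequences. Up to normalization, this is the construction of \cite{IMB}. Types $B_1$ and $C_1$ both give the lattice Virasoro algebra, see Section \ref{sec:volterra}.

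We turn to the other construction. Let $G$ be the split real form of $\GL_{n+1}$, $\SO_{2n+1}$, $\Symp_{2n}$, or $\SO_{2n+2}$, let $B$ be a Borel subgroup, and let $c$ represent the Coxeter element $s_1s_2\cdots$. The twisted bracket of Semenov-Tian-Shansky \cite{STS} on $G^N$ induces a Poisson structure on the space of gauge orbits
\[
\WD=(BcB)^N/B^N .
\]
Let $v$ be the first basis vector of the standard representation and $\xi$ the last coordinate. To a discrete connection $A\in (BcB)^N$ we attach the scalar operator
\[
L(A)=\bigl(\xi\,(1-\T^{-1}A)^{-1}v\bigr)^{-1}.
\]
This is a difference analog of the quasideterminant Lax operators of De Sole, Kac, and Valeri \cite{DKV1,DKV2}. We compare the brackets by computing with $L(A)^{-1}$, whose entries are corner elements of the parallel transport. In the continuous type $A$ setting, the brackets of such elements were found by Labourie \cite{La}. Our main result is the following.

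\begin{theorem}\label{thm:intro}
For every rank and every period $N$, the map $A\mapsto L(A)$ induces a surjective Poisson map $\WD\to\WA$. In types $A$, $B$, $C$ it is an isomorphism. In type $D$, over an open dense subset of $\WA$, it is the quotient by the diagram automorphism.
\end{theorem}

The involution in type $D$ is already present in the continuous case, where $u\partial^{-1}u$ determines $u$ only up to sign. Theorem \ref{thm:intro} is a special case of Theorem \ref{thm:main}, in which $B$ is replaced by a parabolic subgroup, the coefficients of $L$ are $p\times p$ matrices, and $b$ takes values in a space of any dimension $d$. That theorem also covers polygons in Grassmannians, quadrics, and Lagrangian Grassmannians. Exceptional groups are not treated here.

\section{Discrete Adler-Gelfand-Dickey brackets for classical groups}\label{sec:scalar}

\subsection{Lax operators}
Fix positive integers $N,n,p$. An \emph{$N$-periodic pseudo-difference operator} of order at most $k$ is a series $Y=\sum_{l\le k}y^l\T^l$, where $(\T\psi)_i=\psi_{i+1}$ and each $y^l$ is an $N$-periodic sequence of real $p\times p$ matrices. These operators form a space $\PDO_k$, and they act faithfully on sequences that vanish for $i\ll0$. An operator with invertible leading coefficient is invertible. Finite sums are called \emph{difference operators}, and they form an algebra $\DO$.

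We identify $Y$ with the bi-infinite block matrix $Y_{i,i+l}=y^l_i$, and put
\[
Y_0=y^0,\qquad \Tr Y=\sum_{i=1}^N\tr Y_{ii},\qquad \langle X,Y\rangle=\Tr XY .
\]
The transpose of any matrix $Y$, finite or not, is denoted by $Y^*$. If $Y\in\PDO_k$, then $Y^*$ need not be a pseudo-difference operator, but it can still be multiplied by elements of $\DO$.

We consider three cases. In the \emph{linear case}, a \emph{Lax operator} is an operator $\sum_{l=-1}^nu^l\T^l$ whose two extreme coefficients are invertible.

In the \emph{orthogonal case} we put $\ep=1$, and in the \emph{symplectic case} $\ep=-1$. In both, let $U$ be a space of dimension $d\ge0$ with a split non-degenerate form satisfying $(x,y)=\ep(y,x)$. If $\ep=1$ and $d=0$, we require $p$ to be even. A \emph{block vector} in a vector space is a linear map from $\RR^p$ to that space, that is, a row of $p$ vectors. For block vectors $x,y$ we write $(x,y)$ for the matrix of pairwise products, so that $(x,y)^*=\ep(y,x)$, and we put $x^\flat=(x,\cdot)$.

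\begin{definition}
\emph{Lax data} are $N$-periodic triples $(P,b,C)$, where
\begin{itemize}
\item $P=\sum_{l=0}^nu^l\T^l$, with $u^n$ invertible and $(u^0)^*=-\ep u^0$;
\item each $b_i$ is a block vector in $U$;
\item each $C_i$ is an isometry of $U$ with $\det C_i=(-\ep)^p$.
\end{itemize}
The corresponding \emph{Lax operator} is
\begin{equation}\label{eq:lax}
L(P,b,C)=P-\ep P^*+\tfrac{\ep}{2}\,b^\flat(\T-C)^{-1}(\T+C)\,b .
\end{equation}
\end{definition}

The condition on $u^0$ only removes the part that cancels in \eqref{eq:lax}. For $p=1$ and $(\ep,d)=(-1,0),(1,1),(1,2)$ we recover the three families of Definition \ref{def:intro}, using the form $(x,y)=2xy$ when $d=1$.

In all three cases, we denote the set of Lax operators by $\LL$. It is preserved by the action
\begin{equation}\label{eq:action}
L\mapsto tLt',
\end{equation}
where $t,t'$ are periodic sequences of invertible matrices. They are independent in the linear case, and $t'=t^*$ otherwise.

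Put $C_{ij}=C_{i-1}\cdots C_j$ for $i>j$, $C_{ii}=1$, and $C_{ji}=C_{ij}^{-1}$. The block vectors $\beta_j=C_{0j}b_j$ form a twisted polygon in $U$, meaning that $\beta_{j+N}=C_{0N}\beta_j$. Its Gram matrix is
\[
\B_{ij}=(\beta_i,\beta_j)=(b_i,C_{ij}b_j).
\]
Let $\theta(k)$ be $1$, $\frac12$, $0$ for $k>0$, $k=0$, $k<0$ respectively.

\begin{lemma}\label{lem:gram}
Fix $b$ and $C$. An operator $L\in\PDO_n$ with invertible coefficient of $\T^n$ has the form \eqref{eq:lax} if and only if $L^*+\ep L=\B$. In that case $P$ is unique.
\end{lemma}

\begin{proof}
We have $\frac12(\T-C)^{-1}(\T+C)=\frac12+\sum_{k\ge1}(\T^{-1}C)^k$. So the last term of \eqref{eq:lax} has blocks $\ep\,\theta(i-j)\B_{ij}$. Since $\B^*=\ep\B$, this term solves $L^*+\ep L=\B$. The solutions of $L^*+\ep L=0$ in $\PDO_n$ are exactly the operators $P-\ep P^*$ with $P=\sum_{l=0}^nu^l\T^l$ and $(u^0)^*=-\ep u^0$, and such an operator determines $P$.
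\end{proof}

We call a Lax operator \emph{non-degenerate} if $L^*+\ep L$ has rank $d$, or equivalently if the $\beta_j$ span $U$. Non-degenerate operators form an open dense subset of $\LL$ in the topology of coefficientwise convergence. Indeed, Lax data are the real points of a smooth irreducible variety, and non-degeneracy is a Zariski open condition. It holds for constant data in which $C$ has simple spectrum and some column of $b$ is a cyclic vector for $C$.

\subsection{Poisson geometry of Lax operators}
For a matrix $Y$, finite or bi-infinite, let $r(Y)$ be half of its strictly upper triangular part minus half of its strictly lower triangular part. Triangularity refers here to scalar entries and not to blocks. Put $r_\pm=r\pm\frac12$. Then
\begin{equation}\label{eq:rstar}
r(Y^*)=-r(Y)^*,\qquad r_-(Y^*)=-r_+(Y)^* .
\end{equation}
Note that $r_+$ takes pseudo-difference operators to difference operators.

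A function on a subset of $\PDO_k$ is called \emph{smooth} if it is locally the restriction of a smooth function $f$ of finitely many coefficients. We identify $df$ with a difference operator by means of $\langle\,,\rangle$. Consider the two tensors
\begin{align}
\pi_L(X)&=r_+(LX)L-Lr_+(XL)=r_-(LX)L-Lr_-(XL),\label{eq:pi}\\
\varpi_L(X)&=\pi_L(X)+L\,r_+(LX)^*-r_+(XL)^*L.\label{eq:varpi}
\end{align}
The second one is \eqref{eq:refl}. The corresponding brackets are $\{f,h\}=\langle\pi_L(df),dh\rangle$ and $\{f,h\}=\langle\varpi_L(df),dh\rangle$. Both tensors vanish when $L\in\PDO_k$ and $X\in\PDO_{-k-1}$. Hence any pseudo-difference operator representing $df$ on $\PDO_k$ may be substituted for $X$.

The tensor $\pi$ is the multiplicative Poisson structure of \cite{IMB} for the period $pN$, with the sign used in Section 4 of that paper.

\begin{proposition}\label{prop:scalar}
The tensors $\pi$ and $\varpi$ have the following properties.
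\begin{enumerate}
\item[1.] Both are Poisson structures on $\PDO_k$, for every $k$.
\item[2.] For both, inversion is an anti-Poisson map from operators of order $-n$ with invertible leading coefficient to $\PDO_n$.
\item[3.] The structure $\pi$ restricts to $\LL$ in the linear case, and $\varpi$ restricts to $\LL$ in the orthogonal and symplectic cases.
\item[4.] If two functions on $\LL$ are invariant under \eqref{eq:action}, then so is their bracket.
\end{enumerate}
\end{proposition}

The orbit spaces in this paper may be singular. By a smooth function on an orbit space we mean an invariant smooth function on an invariant open set, and by a Poisson structure we mean a bracket on such functions. An \emph{isomorphism} is a bijection that identifies smooth functions and their brackets.

\begin{definition}
The \emph{lattice $W$-algebra} $\WA$ is the quotient of $\LL$ by the action \eqref{eq:action}, with the Poisson structure given by Proposition \ref{prop:scalar}.
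\end{definition}

\subsection{Construction of the bracket}

\begin{proof}[Proof of Proposition \ref{prop:scalar}]
\emph{Statement 1.} Operators of the form $r_-(Y)$ and $r_+(Y)^*$ have order at most zero. So, by \eqref{eq:pi} and \eqref{eq:varpi}, both tensors are tangent to $\PDO_k$. It remains to prove skew-symmetry and the Jacobi identity for $\varpi$. On $\PDO_k$ the bracket of two coefficients is a polynomial in finitely many coefficients. It therefore suffices to consider linear functions at points $L\in\DO$. There we can use the standard argument with the double, cf.~\cite{STS}.

Endow the Lie algebra $\mathfrak d=\DO\oplus\DO$ with the invariant form $\langle x,x'\rangle-\langle y,y'\rangle$, and let it act on $\DO$ by $(x,y)\cdot L=xL+Ly^*$. For $f_j=\langle X_j,\cdot\rangle$ put
\[
\mu_j=(LX_j,-(X_jL)^*)\in\mathfrak d,
\]
so that $\langle\mu_j,\rho\rangle=f_j(\rho\cdot L)$ for all $\rho\in\mathfrak d$. The trace is cyclic and invariant under transposition, which gives
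\begin{equation}\label{eq:mu}
\langle\mu_1,\mu_2\rangle=0,\qquad \langle[\mu_1,\mu_2],\mu_3\rangle=0 .
\end{equation}
The map $\Pi(x,y)=(r_+x-r_-y,\,r_+x-r_-y)$ projects $\mathfrak d$ onto the diagonal. Its kernel consists of pairs of a lower and an upper triangular matrix with opposite diagonals. The image and the kernel are isotropic subalgebras. Hence $R=\Pi-\frac12$ is skew-symmetric and satisfies the modified Yang-Baxter equation, which gives
\[
\sum_{\mathrm{cyc}}\langle[R\mu_1,R\mu_2],\mu_3\rangle=-\tfrac14\langle[\mu_1,\mu_2],\mu_3\rangle .
\]
By \eqref{eq:rstar} we have $\Pi\mu_1=(Z,Z)$, where $Z$ is given by \eqref{eq:refl} with $X=X_1$. So $\{f_1,f_2\}=\langle\Pi\mu_1,\mu_2\rangle=\langle R\mu_1,\mu_2\rangle$, which is skew-symmetric. Put $\rho_j=R\mu_j$. Differentiating $\langle R\mu_2,\mu_3\rangle$ in the direction $\rho_1\cdot L$, we get
\[
\{f_1,\{f_2,f_3\}\}=f_3(\rho_2\cdot\rho_1\cdot L)-f_2(\rho_3\cdot\rho_1\cdot L).
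\]
The cyclic sum of this expression is $-\sum_{\mathrm{cyc}}\langle[\rho_1,\rho_2],\mu_3\rangle$, which vanishes by \eqref{eq:mu}.

\emph{Statement 2.} We have
\begin{align*}
\langle\varpi_L(X),Y\rangle={}&\langle r_+(LX),LY\rangle-\langle r_+(XL),YL\rangle\\
&+\langle r_+(LX)^*,YL\rangle-\langle r_+(XL)^*,LY\rangle,
\end{align*}
and the first line is $\langle\pi_L(X),Y\rangle$. Inversion replaces $L,X,Y$ by $L^{-1},-LXL,-LYL$. It therefore replaces $(LX,XL)$ by $(-XL,-LX)$, and similarly for $Y$. Each of the two lines changes sign.

\emph{Statement 3.} It suffices to show that every Hamiltonian vector at $L\in\LL$ is the velocity of a curve in $\LL$. In the linear case, the two expressions in \eqref{eq:pi} show that $\pi_L(X)$ involves only the powers $\T^{-1},\dots,\T^n$, as required. In the other cases, $\dot L=ZL+LZ^*$ lies in $\PDO_n$ and satisfies $\dot L^*+\ep\dot L=Z\B+\B Z^*$. The right-hand side is the variation of $\B$ produced by the periodic variation
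\[
\dot b_i=\sum_kC_{ik}b_k(Z_{ik})^*,\qquad \dot C=0 .
\]
So $\dot L$ differs from the resulting variation of \eqref{eq:lax} by a solution $Y\in\PDO_n$ of $Y^*+\ep Y=0$. As in Lemma \ref{lem:gram}, this difference is produced by a variation of $P$.

\emph{Statement 4.} Let $X=df$, where $f|_\LL$ is invariant. In the linear case, invariance gives $(LX)_0=(XL)_0=0$. Otherwise it gives $(LX)_0+((XL)_0)^*=0$, and then $r((LX)_0)-r((XL)_0)^*=0$ by \eqref{eq:rstar}. In both situations the Hamiltonian vector of $f$ is unchanged if $r_+$ is replaced by the map
\[
Y\mapsto r_+(Y)-r(Y_0)=\tfrac12y^0+\sum_{l>0}y^l\T^l .
\]
This map commutes with left and right multiplication by operators of order zero. The modified tensor is thus invariant under \eqref{eq:action}, and the statement follows.
\end{proof}

\subsection{$B_1$, $C_1$, and the Volterra bracket}\label{sec:volterra}
Let $p=1$. In matrix entries, the bracket $\varpi$ reads
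\begin{align*}
\{L_{ij},L_{kl}\}=\sum\Bigl[&\bigl(\theta(i-k)-\theta(l-j)\bigr)L_{il}L_{kj}\\
&+\theta(i-l)L_{ki}L_{lj}-\theta(k-j)L_{ik}L_{jl}\Bigr],
\end{align*}
where the sum runs over all translates $(i+sN,j+sN)$ of the pair $(i,j)$. Take $n=1$ and $N\ge5$, and put $a_i=L_{i,i+1}$, $m_i=L_{ii}$. Up to skew-symmetry, the non-zero brackets of these entries are
\begin{gather*}
\{a_i,a_{i+1}\}=-\tfrac12a_ia_{i+1},\qquad \{m_i,a_i\}=-m_ia_i,\qquad \{a_i,m_{i+1}\}=-a_im_{i+1},\\
\{m_i,m_{i+1}\}=-a_i(a_i+L_{i+1,i}).
\end{gather*}
In type $C_1$ we have $L_{i+1,i}=a_i$, and we use the invariants $x_i=a_i^2/(m_im_{i+1})$. In type $B_1$ we have $m_i=b_i^2$ and $L_{i+1,i}=-a_i-2b_ib_{i+1}$, and we use $x_i=-a_i/(b_ib_{i+1})$. In both cases the Leibniz rule gives
\[
\{x_i,x_{i+1}\}=\lambda\, x_ix_{i+1}(1-x_i-x_{i+1}),\qquad \{x_i,x_{i+2}\}=-\lambda\, x_ix_{i+1}x_{i+2},
\]
with $\lambda=2$ for $C_1$ and $\lambda=\frac12$ for $B_1$. Up to a factor, this is the lattice Virasoro, or cubic Volterra, bracket obtained for $A_1$ in \cite{IMB}. This agrees with the isomorphisms $\mathfrak{sl}_2\cong\mathfrak{sp}_2\cong\mathfrak{so}_3$.

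\section{Discrete Drinfeld-Sokolov reduction for classical groups}

\subsection{Poisson reduction}
In the linear case, let $V=\RR^{(n+1)p}$ and $G=\GL(V)$. Group the standard basis into block vectors $e_1,\dots,e_{n+1}$. Define $c\in G$ by $ce_k=e_{k+1}$ for $k\le n$ and $ce_{n+1}=e_1$.

In the other two cases, let $V$ be the orthogonal sum of $U$ and a space with a basis of block vectors $e_1,\dots,e_n,\bar e_1,\dots,\bar e_n$, where
\[
(e_k,\bar e_l)=\delta_{kl},\qquad (e_k,e_l)=(\bar e_k,\bar e_l)=0 .
\]
Let $G=\SO(V)$ if $\ep=1$, and $G=\Symp(V)$ if $\ep=-1$. We order the basis of $V$ so that the form is antidiagonal. First come the columns of $e_1,\dots,e_n$, then a Witt basis of $U$, and then the columns of $\bar e_1,\dots,\bar e_n$ in fully reversed order. For $a\in\GL_p$ and an isometry $C$ of $U$, define an isometry $c_{a,C}$ of $V$ that acts as $C$ on $U$ and by
\[
e_k\mapsto e_{k+1},\quad \bar e_k\mapsto\bar e_{k+1}\quad(k<n),\qquad e_n\mapsto\bar e_1a^{-1},\qquad \bar e_n\mapsto\ep\, e_1a^* .
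\]
Its determinant is $(-\ep)^p\det C$. Put $c=c_{1,C}$ for some fixed $C$ with $\det C=(-\ep)^p$.

In all cases, let $F_k$ be the span of $e_1,\dots,e_k$, and let $Q\subset G$ be the stabilizer of the flag $F_1\subset\dots\subset F_n$. Put $v=e_1$, and let $\xi\colon V\to\RR^p$ list the last $p$ coordinates in reversed order. Thus $\xi F_n=0$, and $\xi=v^\flat$ in the orthogonal and symplectic cases. In the setting of Theorem \ref{thm:intro}, $Q$ is a Borel subgroup and $c$ represents the Coxeter element $s_1s_2\cdots$.

Endow $\g=\operatorname{Lie}G$ with the inner product $\tr xy$ in the linear case and $\frac12\tr xy$ otherwise. The map $r$ preserves $\g$ and is its standard $r$-matrix. For a function $\F$ on $G^N$, let $\nabla_i\F$ and $\nabla'_i\F\in\g$ be the gradients with respect to the variations $\delta A_i=\eta A_i$ and $\delta A_i=A_i\eta$, and put
\[
\Delta_i\F=\nabla_i'\F-\nabla_{i-1}\F .
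\]
By a theorem of Semenov-Tian-Shansky \cite{STS} (see also \cite[Section 2]{SS}), the formula
\begin{equation}\label{eq:twisted}
\{\F,\HH\}=\sum_{i=1}^N\bigl(\langle r_-\Delta_i\F,\nabla_i'\HH\rangle-\langle r_+\Delta_i\F,\nabla_{i-1}\HH\rangle\bigr)
\end{equation}
defines a Poisson bracket on $G^N$. This is the \emph{twisted bracket}; its usual form is recovered using $\langle\nabla_i\F,\nabla_i\HH\rangle=\langle\nabla_i'\F,\nabla_i'\HH\rangle$. The Hamiltonian vector field of $\F$ is
\begin{equation}\label{eq:ham}
\dot A_i=A_i\,r_-(\Delta_i\F)-r_+(\Delta_{i+1}\F)\,A_i .
\end{equation}
The group $G^N$ acts on $G^N$ by gauge transformations $A_i\mapsto g_{i+1}A_ig_i^{-1}$. The derivative of $\F$ along an infinitesimal gauge transformation $\eta\in\g^N$ is $-\sum_i\langle\Delta_i\F,\eta_i\rangle$.

\begin{proposition}\label{prop:reduction}
Let $M=(QcQ)^N$. The bracket \eqref{eq:twisted} induces a Poisson structure on $\WD=M/Q^N$. It can be computed using arbitrary local extensions of invariant functions from $M$ to $G^N$.
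\end{proposition}

\begin{proof}
Suppose that $\F|_M$ and $\HH|_M$ are $Q^N$-invariant. At points of $M$, the element $\Delta_i\F$ is orthogonal to $\mathfrak q=\operatorname{Lie}Q$, so it lies in the nilradical of $\mathfrak q$. Hence $r_-\Delta_i\F=0$ and $r_+\Delta_i\F=\Delta_i\F\in\mathfrak q$, and the field \eqref{eq:ham} is tangent to $M$. It follows that $\{\F,\HH\}|_M$ does not depend on the extension of $\HH|_M$. By skew-symmetry, the same holds for $\F|_M$.

On $M$ we now have $\{\F,\HH\}=-\sum_i\langle\Delta_i\F,\nabla_{i-1}\HH\rangle$. A gauge transformation conjugates both arguments of the $i$th term by $g_i$, so this function is $Q^N$-invariant. The Jacobi identity is inherited from $G^N$.
\end{proof}

\begin{remark}
In \cite{SS} the Borel subgroup is replaced by its unipotent radical, both in the cell and in the gauge group, and $r$ is modified by a non-local operator $r_0$ acting on Cartan components. This adds to \eqref{eq:twisted} the term $\langle r_0\Delta\F,\Delta\HH\rangle$, which vanishes for the functions considered above. So, whenever that reduction is defined, it gives the same brackets of $B^N$-invariant functions.
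\end{remark}

\subsection{Polygons and canonical forms}
For $A\in G^N$, define the parallel transport $A_{ij}$ in the same way as $C_{ij}$. The block vectors $A_{0j}v$ form a twisted polygon in $V$. We use a moving frame along this polygon to bring $A$ to a canonical form. For Borel subgroups, this is an explicit variant of the cross-section theorem of \cite{SS}.

In the linear case, we call an element of $G$ \emph{canonical} if it is a block companion matrix:
\begin{equation}\label{eq:companion}
e_k\mapsto e_{k+1}\quad(k\le n),\qquad e_{n+1}\mapsto\sum_{k=1}^{n+1}e_ka^k,\qquad a^1\in\GL_p .
\end{equation}
In the other cases, for a block vector $z$ with $(e_n,z)=0$, put $\nu_z=ze_n^\flat-\ep e_nz^\flat\in\g$. Then
\begin{equation}\label{eq:eichler}
\exp\nu_z=1+ze_n^\flat-\ep\, e_nz^\flat-\tfrac\ep2\,e_n(z,z)e_n^\flat .
\end{equation}
Let $I$ be the span of $e_n$. The maps \eqref{eq:eichler} form the unipotent radical of the stabilizer of $I$, that is, the group of isometries acting trivially on $I$ and on $I^\perp/I$. We call an element of $G$ \emph{canonical} if it has the form
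\begin{equation}\label{eq:canonical}
c_{a,C}\exp\nu_z,\qquad z=\sum_{k=1}^ne_kz^k+b,
\end{equation}
where $b$ is a block vector in $U$. Since $\nu_z$ depends on $z^n$ only through $z^n-\ep(z^n)^*$, we assume that $(z^n)^*=-\ep z^n$. In all cases, canonical elements belong to $cQ$.

\begin{proposition}\label{prop:canonical}
Every $A\in M$ can be taken to a sequence of canonical elements by a gauge transformation in $Q^N$ that fixes $v$ at each site.
\end{proposition}

\begin{proof}
Every $g\in QcQ$ satisfies $F_1+gF_k=F_{k+1}$ for $k<n$, and $\xi gF_n=\RR^p$. Indeed, these conditions hold for $c$ and are preserved by left and right multiplication by $Q$. Put $\gamma^k_i=A_{i,i-k}v$, so that $A_i\gamma_i^k=\gamma_{i+1}^{k+1}$. By induction on $k\le n$, the block vectors $\gamma^0_i,\dots,\gamma_i^{k-1}$ form a basis of $F_k$. Therefore
\begin{equation}\label{eq:order}
\xi\gamma_i^k=0\quad(0\le k<n),\qquad \xi\gamma_i^n\in\GL_p .
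\end{equation}

In the linear case, it follows that $\gamma^0_i,\dots,\gamma^n_i$ is a basis of $V$. Define $g_i\in Q$ by $g_ie_k=\gamma_i^{k-1}$. Then $g_{i+1}^{-1}A_ig_i$ has the form \eqref{eq:companion}.

In the other cases, consider the isotropic subspace $F'_i=A_{i,i-n}F_n$, which is spanned by $\gamma_i^n,\dots,\gamma_i^{2n-1}$. For $1\le k,l\le n$ we have
\[
(\gamma_i^{k-1},\gamma_i^{n+l-1})=\xi\gamma^{n+l-k}_{i-k+1}.
\]
By \eqref{eq:order}, this matrix vanishes for $l<k$ and is invertible for $l=k$. Hence $F_i'$ has a basis $\bar\gamma^1_i,\dots,\bar\gamma_i^n$ with $(\gamma_i^{k-1},\bar\gamma_i^l)=\delta_{kl}$. Moreover, $\bar\gamma_i^1,\dots,\bar\gamma_i^l$ span the same subspace as $\gamma_i^n,\dots,\gamma_i^{n+l-1}$.

Define $g_i$ by $g_ie_k=\gamma_i^{k-1}$ and $g_i\bar e_k=\bar\gamma_i^k$, and let it act on $U\subset F_n^\perp$ as the projection along $F_n$ onto $(F_n+F_i')^\perp$. This is an isometry that preserves the flag and acts trivially on $F_n^\perp/F_n$. So it has determinant one and lies in $Q$.

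The element $A'=g_{i+1}^{-1}A_ig_i$ satisfies $A'e_k=e_{k+1}$ for $k<n$, and $A'e_n=\bar e_1a^{-1}$ for some $a\in\GL_p$. For $k<n$, the block vector $A_i\bar\gamma_i^k$ lies in $F'_{i+1}$, so $A'\bar e_k$ lies in the span of $\bar e_1,\dots,\bar e_n$. We also have $(e_{l+1},A'\bar e_k)=(e_l,\bar e_k)$ for $l<n$. Hence $A'\bar e_k\equiv\bar e_{k+1}$ modulo the span of $\bar e_1$.

The isometry $c_{a,1}^{-1}A'$ fixes $F_n$ pointwise. Let $C$ be the isometry it induces on $U\cong F_n^\perp/F_n$, and put $S=c_{a,C}^{-1}A'$. Then $S$ fixes $F_n$ pointwise, $S\bar e_k\equiv\bar e_k \pmod I$ for $k<n$, and $Sw-w\in F_n$ for $w\in U$. The relations $(Sw,S\bar e_k)=0$ now give $(Sw-w,\bar e_k)=0$ for $k<n$, so $Sw-w\in I$. Thus $S$ acts trivially on $I$ and on $I^\perp/I$, which means that $S=\exp\nu_z$. Finally, $Se_k=e_k$ forces $(z,e_k)=0$ for all $k$, so $z$ is as in \eqref{eq:canonical}.
\end{proof}

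\subsection{The Lax operator of a connection}
For $A\in G^N$ put
\[
E=\T^{-1}A,\qquad \Phi=(1-E)^{-1}=\sum_{k\ge0}E^k,\qquad K(A)=\xi\Phi v .
\]
Then $\Phi_{ij}=A_{ij}$ for $i\ge j$, and $\Phi_{ij}=0$ otherwise. Since $\xi v=0$, we have $K(A)\in\PDO_{-1}$. If $A\in M$, then by \eqref{eq:order} the operator $K(A)$ has order $-n$ and invertible leading coefficient. So we can define
\[
L(A)=K(A)^{-1}\in\PDO_n,\qquad A\in M .
\]
For $g\in Q^N$, define $t,t'$ by $g_iv=vt_i$ and $\xi g_i^{-1}=t_i'\xi$. The gauge transformation $g$ takes $\Phi$ to $g\Phi g^{-1}$, and hence $L(A)$ to $tL(A)t'$. The pairs $(t,t')$ obtained in this way are exactly those allowed in \eqref{eq:action}.

\begin{proposition}\label{prop:lax}
Suppose that all $A_i$ are canonical. In the linear case,
\[
L(A)=\Bigl(\T^n-\sum_{k=1}^{n+1}\T^{k-2}a^k\Bigr)J,
\]
where $J=\xi e_{n+1}$ is the order-reversing permutation matrix. In the orthogonal and symplectic cases,
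\[
L(A)=\T^{n-1}L(P,b,C)\,\T^{1-n},\qquad P=a\T^n+\ep\sum_{k=1}^n(z^k)^*\T^{n-k}.
\]
In all cases, $L(M)=\LL$.
\end{proposition}

\begin{proof}
Let $s$ be a sequence in $\RR^p$ that vanishes for $i\ll0$. Put $\psi=\Phi vs$ and $y=\xi\psi=K(A)s$. Then $\T\psi=A\psi+v\T s$. We express $s$ in terms of $y$.

In the linear case, write $\psi=\sum e_kx^k$, so that $x^{n+1}=Jy$. The equation for $\psi$ reads $\T x^k=x^{k-1}+a^kJy$, where $x^0=\T s$. Hence $\T^{n+1}Jy=\T s+\sum_k\T^{k-1}a^kJy$, which is the first formula.

In the other cases, write $\psi=\sum e_kx^k+w+\sum\bar e_ky^k$ with $w\in U$, so that $y^1=y$. By \eqref{eq:eichler}, the equation for $\psi$ becomes
\begin{gather*}
\T y^{k+1}=y^k,\qquad \T x^{k+1}=x^k+z^ky^n\qquad(k<n),\\
\T x^1=\ep a^*y^n+\T s,\qquad \T w=C(w+by^n),\\
a\T y^1=x^n+z^ny^n-\ep\sum_{k=1}^n(z^k)^*y^k-\ep\, b^\flat\bigl(w+\tfrac12by^n\bigr).
\end{gather*}
The first two lines give
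\begin{gather*}
y^k=\T^{n-k}y^n,\qquad w+\tfrac12by^n=\tfrac12(\T-C)^{-1}(\T+C)\,by^n,\\
x^n+z^ny^n=\T^{1-n}s+\ep\T^{-n}a^*y^n+\sum_{k=1}^n\T^{k-n}z^ky^n=\T^{1-n}s+\ep P^*y^n .
\end{gather*}
Substituting into the third line, we get $\T^{1-n}s=L(P,b,C)\,y^n$. Since $y^n=\T^{1-n}y$, this is the second formula.

In the linear case, canonical connections are thus in bijection with Lax operators whose leading coefficient is $J$. In the other cases they are in bijection with Lax data, and conjugation by $\T^{n-1}$ only shifts the data. The equality $L(M)=\LL$ now follows from Proposition \ref{prop:canonical} and the equivariance of $L$.
\end{proof}

\section{Comparison of the two Poisson brackets}

We first compare the brackets on the whole of $G^N$, before any reduction.

\begin{theorem}\label{thm:K}
The map $K\colon G^N\to\PDO_{-1}$ is anti-Poisson. Here $G^N$ carries the twisted bracket, and $\PDO_{-1}$ carries $\pi$ in the linear case and $\varpi$ in the orthogonal and symplectic cases.
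\end{theorem}

\begin{proof}
It suffices to take $\F=\langle X,K\rangle$, where $X\in\DO$ contains only strictly positive powers of $\T$, and to compute the derivative $\dot K$ along the Hamiltonian field of $\F$. We must show that it equals $-\pi_K(X)$ or $-\varpi_K(X)$, respectively.

\emph{Step 1: the gradient.} Define periodic sequences of maps $\alpha_i\colon V\to\RR^p$ and $\zeta_i\colon\RR^p\to V$ by
\[
\alpha_i=(X\xi\Phi)_{ii}=\sum_{k>i}X_{ik}\,\xi A_{ki},\qquad \zeta_i=(\Phi vX)_{ii}=\sum_{k<i}A_{ik}v\,X_{ki}.
\]
An infinitesimal gauge transformation $\eta$ changes $\Phi$ by $[\eta,\Phi]$, so it changes $\F$ by $-\Tr\bigl((v\alpha-\zeta\xi)\eta\bigr)$. In the linear case this means that $\Delta\F=v\alpha-\zeta\xi$. In the other cases the inner product is $\frac12\tr xy$, so $\Delta\F$ is $v\alpha-\zeta\xi$ minus its adjoint with respect to the form on $V$. The adjoint of $xy^\flat$ is $\ep yx^\flat$. Writing $\alpha=q^\flat$ in those cases, we obtain
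\[
\Delta:=\Delta\F=v\hat\alpha-\hat\zeta\xi,\qquad
(\hat\alpha,\hat\zeta)=\begin{cases}(\alpha,\ \zeta)&\text{in the linear case},\\ (\alpha+\ep\zeta^\flat,\ \zeta+\ep q)&\text{otherwise}.\end{cases}
\]

\emph{Step 2: the Hamiltonian field.} Equation \eqref{eq:ham} says that $\dot E=E\,r_-(\Delta)-r_+(\Delta)E$. Since $\dot\Phi=\Phi\dot E\Phi$ and $\Phi E=E\Phi=\Phi-1$, we get
\[
\dot\Phi=-\Phi\Delta\Phi+\Phi\, r_+(\Delta)-r_-(\Delta)\Phi .
\]
Because $\xi v=0$, we have $\Delta v=v(\hat\alpha v)$ and $\xi\Delta=-(\xi\hat\zeta)\xi$. Recall that $v$ consists of the first $p$ basis vectors, while $\xi$ lists the last $p$ coordinates in reversed order. Therefore
\[
r_+(\Delta)\,v=v\,r_+(\hat\alpha v),\qquad \xi\,r_-(\Delta)=r_+(\xi\hat\zeta)\,\xi ,
\]
and so
\[
\dot K=K\bigl(r_+(\hat\alpha v)-\hat\alpha\Phi v\bigr)-\bigl(r_+(\xi\hat\zeta)-\xi\Phi\hat\zeta\bigr)K .
\]
For $Y\in\PDO_0$ one has $r_+(Y_0)-Y=r_-(Y)$. Thus
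\begin{equation}\label{eq:Kdot}
\dot K=K\,r_-(\hat\alpha\Phi v)-r_-(\xi\Phi\hat\zeta)\,K .
\end{equation}

\emph{Step 3: the terms common to all cases.} The matrix $r_-(Y)$ depends only on the blocks $Y_{ij}$ with $i\ge j$. For such $i,j$ we have
\begin{align*}
(\alpha\Phi v)_{ij}&=\sum_{k>i}X_{ik}\,\xi A_{kj}v=(XK)_{ij},\\
(\xi\Phi\zeta)_{ij}&=\sum_{k<j}\xi A_{ik}v\,X_{kj}=(KX)_{ij}.
\end{align*}
So the contribution of $\alpha$ and $\zeta$ to \eqref{eq:Kdot} is $Kr_-(XK)-r_-(KX)K=-\pi_K(X)$. This settles the linear case.

\emph{Step 4: the reflection terms.} Consider the Gram matrix of the polygon, $\Gamma_{ij}=(v,A_{ij}v)$, defined for all $i,j$. It equals $K+\ep K^*$. Since $A_{ij}$ is an isometry, for $i\ge j$ we have
\begin{align*}
\ep(\zeta^\flat\Phi v)_{ij}&=\ep(\zeta_i,A_{ij}v)=(v,A_{ji}\zeta_i)^*=\bigl((\Gamma X)_{ji}\bigr)^*,\\
\ep(\xi\Phi q)_{ij}&=\ep(v,A_{ij}q_j)=(\alpha_jA_{ji}v)^*=\bigl((X\Gamma)_{ji}\bigr)^* .
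\end{align*}
The matrices $K^*X$ and $XK^*$ are strictly upper triangular, so $r_+$ fixes them. Using \eqref{eq:rstar}, we obtain
\begin{align*}
r_-(\ep\zeta^\flat\Phi v)&=-r_+(\Gamma X)^*=-r_+(KX)^*-\ep X^*K,\\
r_-(\ep\xi\Phi q)&=-r_+(X\Gamma)^*=-r_+(XK)^*-\ep KX^* .
\end{align*}
When these are substituted into \eqref{eq:Kdot}, the two terms $\ep KX^*K$ cancel. This cancellation is the reason why one bracket serves both the orthogonal and the symplectic groups. We are left with
\[
\dot K=-\pi_K(X)-K\,r_+(KX)^*+r_+(XK)^*K=-\varpi_K(X).\qedhere
\]
\end{proof}

In the orthogonal case with even $d\ge2$, let $\sigma$ be conjugation by the reflection that interchanges the two middle basis vectors of $U$. This is the diagram automorphism of $G$. It preserves $Q$, $M$, and the map $L$, so it acts on $\WD$.

\begin{theorem}\label{thm:main}
For all $N,n,p,d$, the map $A\mapsto L(A)$ induces a surjective Poisson map $\ell\colon\WD\to\WA$. Moreover, the following holds.
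\begin{enumerate}
\item[1.] In the linear case, and whenever $d\le1$, the map $\ell$ is an isomorphism.
\item[2.] In the symplectic case, and in the orthogonal case with odd $d$, it is an isomorphism over the open dense set of non-degenerate operators.
\item[3.] In the orthogonal case with even $d\ge2$, the induced map $\WD/\sigma\to\WA$ is an isomorphism over that set.
\end{enumerate}
\end{theorem}

\begin{proof}
The map $\ell$ is well defined and surjective by equivariance and Proposition \ref{prop:lax}. Let $f,h$ be smooth functions near $L(A)$, where $A\in M$. On $\PDO_{-n}$, the expressions $\tilde f(K)=f(K^{-1})$ and $\tilde h(K)=h(K^{-1})$ are smooth functions of finitely many coefficients. We use the same functions of those coefficients on $\PDO_{-1}$. Then $\tilde f\circ K$ and $\tilde h\circ K$ are local extensions of $f\circ L$ and $h\circ L$ from $M$ to $G^N$. By Theorem \ref{thm:K} and the first two statements of Proposition \ref{prop:scalar},
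\begin{equation}\label{eq:main}
\{\tilde f\circ K,\tilde h\circ K\}(A)=-\{\tilde f,\tilde h\}(K(A))=\{f,h\}(L(A)).
\end{equation}
By Proposition \ref{prop:reduction}, this shows that $\ell$ is Poisson.

It remains to describe the fibers of $\ell$, and to show that smooth functions constant on the fibers are smooth functions of $L$. Suppose that $A,A'\in M$ have the same image in $\WA$. After a gauge transformation we may assume that $L(A)=L(A')$. We then bring both connections to canonical form by Proposition \ref{prop:canonical}. The gauge transformations used there have $t=1$.

\emph{The linear case.} Passing to canonical form multiplies $L(A)$ on the right by the unique sequence that makes the leading coefficient equal to $J$. By Proposition \ref{prop:lax}, the canonical connection is read off from the coefficients of the resulting operator. So it is determined by $L(A)$ and depends on it smoothly. Hence $\ell$ is an isomorphism.

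In the remaining cases, passing to canonical form does not change $L$. Up to the shift by $n-1$, we therefore have two sets of Lax data $(P,b,C)$ and $(P',b',C')$ with the same Lax operator. By Lemma \ref{lem:gram} and its proof, $\B=\B'$ and $P=P'$.

\emph{The case $d\le1$.} If $d=0$, the data reduce to $P$, which depends linearly on $L$, and we are done. If $d=1$, then $C_i=C_i'=(-1)^p$. Up to fixed non-zero factors, the entries of $\B$ are all the pairwise products of entries of $b$. Hence $b'=\pm b$. The sign of $b$ is reversed by the constant gauge transformation that equals $1$ on $U$ and $-1$ on $U^\perp$, and this transformation lies in $Q$. So $\ell$ is bijective.

For $d=1$, an invariant function restricts to a smooth function of $(P,b)$ that is even in $b$. By the theorem of Schwarz \cite{Sch}, a smooth invariant of a compact linear group is a smooth function of generators of the ring of polynomial invariants. So our function is locally a smooth function of $P$ and of the pairwise products of entries of $b$. These are linear in the coefficients of $L$, which proves statement 1.

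\emph{The non-degenerate case.} The polygons $\beta$ and $\beta'$ span $U$ and have the same Gram matrix. So for each $i$ there is a unique isometry $\phi_i$ of $U$ such that
\[
\phi_iC_{ij}b_j=C'_{ij}b'_j\quad\text{for all }j .
\]
In particular $b_i'=\phi_ib_i$. By uniqueness, $\phi_{i+N}=\phi_i$ and $C_i'=\phi_{i+1}C_i\phi_i^{-1}$. Extend $\phi_i$ by the identity on $U^\perp$. Then the gauge transformation $\phi$ takes the first canonical connection to the second.

Since $\det C_i=\det C_i'$, the determinant of $\phi_i$ does not depend on $i$. If it equals $1$, as it always does in the symplectic case, then $\phi\in Q^N$. If it equals $-1$ and $d$ is odd, then $-\phi\in Q^N$ has the same effect on connections. If it equals $-1$ and $d$ is even, then $\phi$ acts as the composition of $\sigma$ with an element of $Q^N$. This gives the fibers asserted in statements 2 and 3.

Finally, near a non-degenerate operator one can choose Lax data that depend smoothly on finitely many coefficients. To see this, fix $d$ columns of the $\beta_j$ that form a basis of $U$. The map taking a basis to its $\ep$-symmetric Gram matrix is a submersion. So a basis with the Gram matrix prescribed by $\B=L^*+\ep L$ can be chosen smoothly in $L$. Each $\beta_j$ is then recovered from its products with this basis, and $C_{0N}$ is recovered from $\beta_{j+N}=C_{0N}\beta_j$. Keeping $C_0,\dots,C_{N-2}$ fixed, we solve for $C_{N-1}$, then for $b_j=C_{j0}\beta_j$, and then for $P$. A function constant on the fibers of $\ell$ can be evaluated on these data, so it is a smooth function of $L$.
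\end{proof}

Taking $p=1$ in the linear case and in the cases $(\ep,d)=(1,1),(-1,0),(1,2)$, we obtain Theorem \ref{thm:intro}.

\begin{remark}
The linear case with $p=1$ recovers the equivalence proved in \cite{IMB}. The substitution $D=\T^nL^*$ preserves $\pi$ and identifies $\LL$ with the properly bounded operators of order $m=n+1$ used there. That paper reduces $G^N$ by the gauge transformations fixing $v$. A function invariant under those has $\Delta_i\F\in\mathfrak q$, as does any function of $K$, so the Hamiltonian fields of both are tangent to $M$. By Propositions \ref{prop:canonical} and \ref{prop:lax}, an invariant function restricts on $M$ to a function of $D$ modulo left multiplication. Formula \eqref{eq:main}, which holds for arbitrary $f$ and $h$, then identifies the two brackets. The projective version is the further quotient by rescalings of the $A_i$, which conjugate $D$ by quasi-periodic sequences.
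\end{remark}

\begin{example}
For $n=1$ the cell $QcQ$ is open in $G$, and $\WD$ is an open subset of the moduli space $G^N/Q^N$ of twisted polygons in $G/Q$. For $\ep=-1$ and $d=0$ these are polygons in the Lagrangian Grassmannian, cf.~\cite{MB14}. Theorem \ref{thm:main} identifies their Poisson structure with the bracket $\varpi$ on periodic symmetric block Jacobi matrices, modulo block diagonal congruence. For $\ep=1$ and $p=1$ it gives a scalar Lax description of generic polygons in a split quadric of any dimension $d\ge1$.
\end{example}

\end{document}
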